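\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\f}[1]{\langle #1\rangle}
\newcommand{\vi}{\boldsymbol i}
\newcommand{\vm}{\boldsymbol m}
\newcommand{\vn}{\boldsymbol n}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vh}{\boldsymbol h}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\veps}{\boldsymbol\epsilon}

\begin{document}

\title{A Higher-Level Bailey Lemma with Free Parameters:\\
Basic and Elliptic Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher-level Bailey lemma of Schilling and Warnaar provides, for each
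positive integer $N$, conjugate Bailey pairs whose members are
$(N-1)$-fold sums. It requires $a=q^\ell$ with $\ell$ a non-negative
integer, and it lacks Bailey's parameters $\rho_1$ and $\rho_2$. We remove
both restrictions without adding a summation. For every $N$ we give a
conjugate Bailey pair with arbitrary $a,\rho_1,\rho_2$ and $N-1$ further
parameters, and we lift it to an elliptic well-poised pair. The case $N=1$
of the first pair is Bailey's in full. The Schilling--Warnaar theorem
follows for all $\ell$, $k$ and $\lambda$, and extends to complex values of
$\ell$ and of the multiplicities of $\lambda$.
\end{abstract}

\section{Introduction}
Many identities of Rogers--Ramanujan type come from the following
observation of Bailey~\cite{Bailey}. We fix $0<q<1$ and write
$(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b,\ldots)_n=(a)_n(b)_n\cdots$,
with $1/(q)_n=0$ for $n<0$.

\begin{lemma}\label{Bailey}
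Suppose that for all $L\geq 0$
\begin{equation}\label{pairs}
\beta_L=\sum_{r=0}^L\frac{\alpha_r}{(q)_{L-r}(aq)_{L+r}},\qquad
\gamma_L=\sum_{r=L}^\infty\frac{\delta_r}{(q)_{r-L}(aq)_{r+L}}.
\end{equation}
Then $\sum_L\alpha_L\gamma_L=\sum_L\beta_L\delta_L$, provided the double
series converges absolutely.
\end{lemma}

One calls $(\alpha,\beta)$ a Bailey pair and $(\gamma,\delta)$ a conjugate
Bailey pair relative to $a$. Andrews' Bailey chain~\cite{Andrews84} rests on
the conjugate pair
\begin{equation}\label{classical}
\begin{split}
\gamma_L&=\frac{(\rho_1,\rho_2)_L\,(aq/\rho_1\rho_2)^L}
{(aq/\rho_1,aq/\rho_2)_L\,(q)_{M-L}(aq)_{M+L}},\\
\delta_L&=\frac{(\rho_1,\rho_2)_L\,(aq/\rho_1\rho_2)^L(aq/\rho_1\rho_2)_{M-L}}
{(aq/\rho_1,aq/\rho_2)_M\,(q)_{M-L}}.
\end{split}
\end{equation}
Schilling and Warnaar~\cite{SW} showed that the special case
$\rho_1,\rho_2\to\infty$, $a=q^\ell$, $\ell\in\Z_{\geq0}$, is the first
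member of a hierarchy. At level $N$ both sequences are $(N-1)$-fold sums,
labelled by a partition $\lambda$. Their main theorem also carries an
auxiliary integer $k$.

Our purpose is to build such a hierarchy on the whole of (\ref{classical}).
At level $N$ it has $N+1$ free parameters besides $a$. It implies the main
theorem of~\cite{SW}, and it is itself a limit of an elliptic hierarchy.

Let us compare this with other developments of~\cite{SW}. Fractional levels
were reached in~\cite{SWconj} and the algebra A$_{n-1}$ in~\cite{WKostka},
in both cases for $M=\infty$, integer $\ell$ and without $\rho_1,\rho_2$.
The level-$N$ $q$-Saalsch\"utz sum of~\cite{SWSaal} has two extra
parameters. It gives a Burge transform, and a conjugate Bailey pair is
obtained from it there by sending those parameters to infinity. At level
one, a well-poised (WP) Bailey lemma is due to Andrews~\cite{Andrews01},
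and elliptic versions to Spiridonov~\cite{Spiridonov} and
Warnaar~\cite{WWP}.

Section~\ref{secmain} states our results. In section~\ref{secproof} we prove
the elliptic theorem by means of a recurrence and take its basic limit.
Section~\ref{secSW} leads from there to the theorem of~\cite{SW}.
Section~\ref{secapp} contains the resulting Bailey lemmas and a
non-terminating pair with $N+1$ parameters. We end by saying what is left
open.

\section{Conjugate Bailey pairs with free parameters}\label{secmain}
The integers $N\geq1$ and $M\geq0$ are fixed. Unless they are specialized,
all other parameters are generic complex numbers. We use
\[
\f{z}_n=\prod_{i=0}^{n-1}(1-zq^{-i}),\qquad\text{so that}\qquad
\f{1/\rho}_n=(-\rho)^{-n}q^{-n(n-1)/2}(\rho)_n.
\]
Given parameters $b_1,\ldots,b_N$ and integers $n_1,\ldots,n_N\geq0$, put
\begin{equation}\label{ysys}
y_0=y,\qquad y_j=y_{j-1}q^{-2n_j}/b_j\quad(1\leq j\leq N).
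\end{equation}
Define
\begin{equation}\label{P}
P_n(y)=\sum_{n_1+\cdots+n_N=n}\;\prod_{j=1}^N(-1)^{n_j}q^{n_j(n_j+1)/2}\,
\frac{(b_j,\,qy_j,\,\kappa q/y_{j-1})_{n_j}}{(q)_{n_j}},
\end{equation}
which is zero for $n<0$. Our main result is the following.

\begin{theorem}\label{thbasic}
Let $ab_1\cdots b_Nq^{2M}=1$ and $\kappa=a/\rho_1\rho_2$. Then
\begin{equation}\label{main}
\begin{split}
\gamma_L&=\f{1/\rho_1}_L\f{1/\rho_2}_L\,P_{M-L}(q^{-L}/\rho_1),\\
\delta_L&=\f{1/\rho_1}_L\f{1/\rho_2}_L\,(aq)_{2L}\,P_{M-L}(1)
\end{split}
\end{equation}
is a conjugate Bailey pair relative to $a$.
\end{theorem}

For $N=1$ and $n=M-L$ one has
$(-1)^nq^{n(n+1)/2}(b_1)_n=a^{L-M}q^{L^2-M^2}(aq)_{2M}/(aq)_{M+L}$. Hence
(\ref{main}) is (\ref{classical}) multiplied by the constant
$a^{-M}q^{-M^2}(aq)_{2M}(aq/\rho_1,aq/\rho_2)_M$.

For the elliptic version let $|p|<1$ and
\[
\theta(z)=\prod_{i\geq0}(1-zp^i)(1-p^{i+1}/z),\qquad
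[z]_n=\prod_{i=0}^{n-1}\theta(zq^i),
\]
with $[a,b,\ldots]_n=[a]_n[b]_n\cdots$. Recall that
$\theta(z)=\theta(p/z)=-z\theta(1/z)$. With $y_j$ as in (\ref{ysys}), set
\begin{align}
\mathcal P_n(y)&=t^{2n}\sum_{n_1+\cdots+n_N=n}\;\prod_{j=1}^N
\frac{[b_j,\,q/t,\,qy_j,\,q/(t^2y_{j-1})]_{n_j}}
{[q,\,tb_j,\,qty_j,\,q/(ty_{j-1})]_{n_j}},\\
\Lambda_L&=\frac{[\rho,\,at^2/\rho]_L}{[q\rho/t,\,aqt/\rho]_L}
\Bigl(\frac qt\Bigr)^L.
\end{align}

\begin{theorem}\label{thell}
Let $ab_1\cdots b_Nq^{2M}=1$. The sequences
\[
\gamma_L=\Lambda_L\,\mathcal P_{M-L}(q^{-L}/\rho),\qquad
\delta_L=\Lambda_L\,\frac{[aq]_{2L}}{[at]_{2L}}\,\mathcal P_{M-L}(1)
\]
form an elliptic conjugate WP-Bailey pair relative to $(a,at)$, that is,
\begin{equation}\label{WP}
\gamma_L=\sum_{r=L}^M\frac{[t]_{r-L}[at]_{r+L}}{[q]_{r-L}[aq]_{r+L}}\,\delta_r.
\end{equation}
\end{theorem}

The link with~\cite{SW} is made by a third family, for which we recall a
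definition from that paper.

\begin{definition}
Two arrays form a $(\Gamma,\Delta)$-pair relative to $a$ if, for all
$L,k\geq0$,
\begin{equation}\label{GD}
\Gamma_{L,k}=\sum_{r\geq L+k}\frac{\Delta_{r,k}}{(q)_{r-L-k}(aq)_{r+L}}.
\end{equation}
\end{definition}

Fix parameters $w_1,\ldots,w_N$ and a vector $\veps\in\{0,1\}^{N-1}$, and let
\[
G_w(y,x)=q^{(x-y)^2/4}\,
\frac{(wq^{(1+x-y)/2},\,wq^{(1-x+y)/2})_\infty}{(wq^{(1+x+y)/2})_\infty}.
\]
For $y\in\Z_{\geq0}$ and $x\in\mathbb C$ put $m_0=y$, $m_N=x$ and
\begin{equation}\label{Z}
Z_k(y,x)=\sum_{i_1+\cdots+i_N=k}\qb{k}{\vi}_q\,{\sum_{\vm}}^{(\veps)}\,
\frac{\prod_{j=1}^Nq^{i_j^2/4+i_j(m_{j-1}+m_j)/2}\,
G_{w_jq^{-i_j/2}}(m_{j-1},m_j)}{(q)_{m_1}\cdots(q)_{m_{N-1}}}.
\end{equation}
Here $\qb{k}{\vi}_q=(q)_k/\prod_{j=1}^N(q)_{i_j}$. The inner sum runs over
the integers $m_1,\ldots,m_{N-1}\geq0$ with
\[
m_j\equiv y+\epsilon_j+I_j\pmod 2,\qquad I_j=i_1+\cdots+i_j.
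\]

\begin{theorem}\label{thGD}
For $\ell\in\mathbb C$ the arrays
\begin{equation}\label{GDZ}
\Gamma_{L,k}=\frac{q^{-kM}Z_k(M-L-k,M+L+\ell)}{(q)_{M-L-k}(aq)_{M+L}},\qquad
\Delta_{L,k}=\frac{q^{-kL}Z_0(0,2L+\ell)}{(q)_{M-L}}
\end{equation}
form a $(\Gamma,\Delta)$-pair relative to $a=q^\ell$.
\end{theorem}

The single point $w_1=\cdots=w_N=0$ already contains the result
of~\cite{SW}.

\begin{corollary}\label{corSW}
Let $\ell,u_1,\ldots,u_{N-1}\in\mathbb C$ with $\mathrm{Re}\,u_j>-1$. In
(\ref{Z}) set every $w_j=0$ and multiply the summand by
$\prod_{j=1}^{N-1}(q^{n_j+1})_{m_j}$, where
\begin{equation}\label{mn}
2n_j=m_{j-1}-2m_j+m_{j+1}+u_j-i_j-i_{j+1}.
\end{equation}
Then (\ref{GDZ}) remains a $(\Gamma,\Delta)$-pair relative to $a=q^\ell$.

Up to a constant factor, the main theorem of~\cite{SW} is the following
case: $\ell\in\Z_{\geq0}$; $u_j$ is the multiplicity of $j$ in a partition
$\lambda$ with parts less than $N$; $\sigma\in\{0,1\}$ makes
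$\ell+|\lambda|+\sigma N$ even; and
\begin{equation}\label{eps}
\epsilon_0=0,\qquad \epsilon_1\equiv\sigma+\sum_ju_j,\qquad
\epsilon_{j+1}\equiv\epsilon_{j-1}+u_j\pmod2.
\end{equation}
\end{corollary}

We add some remarks on where these results come from. The proof uses
difference operators that commute with the two-particle Ruijsenaars
operator. Operators of this kind are known from the work of Felder and
Varchenko~\cite{FV}, Zabrodin~\cite{Zabrodin}, and Rains and
Rosengren~\cite{RR}, and we claim no novelty for lemma~\ref{lemU} below. The
new point is that a product of $N$ of them yields a conjugate Bailey pair of
level $N$. Lemma~\ref{lemexp} is an elliptic form of Rogers' linearization
formula for the $q$-ultraspherical polynomials. Treating linearization as a
discrete boundary value problem is a known method, see~\cite{Szwarc}.
Finally, for $w_j=0$ and integer $x$, sums of the type $Z_0$ occur in
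Cherednik and Feigin's expansions of products of theta functions~\cite{CF}.

\section{Proof of theorems~\ref{thbasic} and~\ref{thell}}\label{secproof}
By continuity we may assume that $p\neq0$ and that $q^n\notin p^{\Z}$ for
$n\neq0$. Let
\[
(Tf)(z)=f(qz)+c(z)f(z/q),\qquad
c(z)=\frac{\theta(z/t)\,\theta(tz/q)}{\theta(z)\,\theta(z/q)}.
\]
We call a sequence $F_0,F_1,\ldots$ of meromorphic functions on
$\mathbb C^*$ \emph{$b$-admissible} if, with $F_{-1}=0$,
\begin{equation}\label{rec}
F_n(qz)-F_n(z)=c(q^{2-2n}z/b)\,F_{n-1}(z)-c(z)\,F_{n-1}(z/q).
\end{equation}
This says that $T$ commutes with the formal operator
$f(z)\mapsto\sum_nF_n(z)f(zq^{-2n}/b)$. We can compose two such operators.
So if $F$ is $b$-admissible and $F'$ is $b'$-admissible, then the sequence
\begin{equation}\label{prod}
\sum_{i=0}^nF_i(z)\,F'_{n-i}(zq^{-2i}/b)\qquad(n\geq0)
\end{equation}
is $bb'$-admissible.

\begin{lemma}\label{lemU}
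For $h=t$ and for $h=q/t$ the sequence
\[
U_n(z;h,b)=\frac{[b,\,h,\,hz',\,h/z]_n}{[q,\,qb/h,\,qz',\,q/z]_n}
\Bigl(\frac qh\Bigr)^{2n},\qquad z'=zq^{-2n}/b,
\]
is $b$-admissible, and it is invariant under $z\to pz$.
\end{lemma}

\begin{proof}
The invariance follows from $\theta(pz)=-\theta(z)/z$. Since $c$ is
unchanged by $t\to q/t$, we may write $h$ for $t$ in $c$. The case $n=0$ of
(\ref{rec}) is trivial. For $n\geq1$ put
\[
\eta=q/h,\qquad v=q^n,\qquad x=qz',\qquad \phi(s)=\theta(s/\eta)/\theta(s).
\]
Write $U_n=\psi_nW_n(z)$, where $\psi_n=\eta^{2n}[b,h]_n/[q,\eta b]_n$. As
$bq^{n-1}=z/(xv)$, we have $\psi_n/\psi_{n-1}=\eta\,\phi(v)/\phi(xv/z)$. With
$E=[hx,h/z]_{n-1}/[qx,q/z]_{n-1}$, cancelling common factors gives
\begin{align*}
W_n(qz)&=E\,\phi(xv)\phi(1/z),&
c(qx)W_{n-1}(z)&=\eta E\,\phi(1/x)\phi(xv),\\
W_n(z)&=E\,\phi(x)\phi(v/z),&
c(z)W_{n-1}(z/q)&=\eta E\,\phi(z)\phi(v/z).
\end{align*}
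Thus (\ref{rec}) is equivalent to
\begin{equation}\label{four}
\phi(v)\bigl\{\phi(xv)\phi(1/z)-\phi(x)\phi(v/z)\bigr\}
=\phi(xv/z)\bigl\{\phi(1/x)\phi(xv)-\phi(z)\phi(v/z)\bigr\}.
\end{equation}

Regard $x,v,z$ as independent and generic, and let $g(\eta)$ be the
difference of the two sides. It is holomorphic on $\mathbb C^*$. In each of
the four terms the arguments of $\phi$ have product $xv^2/z$, so
$g(p\eta)=-(xv^2/z)(p\eta)^{-3}g(\eta)$. A non-zero function with this
property has exactly three zeros modulo $p^{\Z}$, and their product is
$xv^2/z$ modulo $p^{\Z}$.

Now $g(1)=0$, because then $\phi=1$. From $\phi(\eta)=0$ and
$\phi(s)\phi(\eta/s)=1/\eta$ we see that both sides of (\ref{four}) vanish
at $\eta=v$, and that both equal $-\phi(v/z)/\eta$ at $\eta=xv$. These three
zeros have product $xv^2$, and hence $g=0$.
\end{proof}

\begin{lemma}\label{lemexp}
Let $F$ be $b$-admissible, invariant under $z\to pz$, and without poles on
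$tq^{\Z}$. Then
\begin{equation}\label{exp}
F_n(z)=\sum_{s=0}^nF_{n-s}(t)\,U_s(z;t,bq^{2n-2s}).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $j$ the sequence $n\mapsto U_{n-j}(z;t,bq^{2j})$, taken to be zero
for $n<j$, is $b$-admissible by lemma~\ref{lemU}. So the difference $R_n(z)$
of the two sides of (\ref{exp}) is $b$-admissible. For generic $t$ and $b$
it has no poles on $tq^{\Z}$. The factor $[t/z]_s$ gives
$U_s(t;t,\cdot)=\delta_{s,0}$, whence $R_n(t)=0$ for all $n$. Because
$c(t)=0$, equation (\ref{rec}) at $z=t,tq,tq^2,\ldots$ now yields
$R_n(tq^i)=0$ for all $n$, by induction on $i$. The elliptic function $R_n$
therefore has infinitely many inequivalent zeros, and it vanishes.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thell}]
The $j$th factor in the summand of $\mathcal P_n(y)$, together with
$t^{2n_j}$, is $U_{n_j}(ty_{j-1};q/t,b_j)$. By lemma~\ref{lemU} and
(\ref{prod}), $F_n(z)=\mathcal P_n(z/t)$ meets the hypotheses of
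lemma~\ref{lemexp} with $b=b_1\cdots b_N=q^{-2M}/a$. Taking $n=M-L$,
$s=r-L$ and $z=tq^{-L}/\rho$, we get
\[
\mathcal P_{M-L}(q^{-L}/\rho)
=\sum_{r=L}^M\mathcal P_{M-r}(1)\,U_{r-L}(tq^{-L}/\rho;\,t,\,q^{-2r}/a).
\]
In the last factor $z'=atq^L/\rho$, so this factor equals
\[
\frac{\Lambda_r}{\Lambda_L}\,\frac{[t]_{r-L}}{[q]_{r-L}}\,
\frac{[q^{-2r}/a]_{r-L}}{[q^{1-2r}/(at)]_{r-L}}\Bigl(\frac qt\Bigr)^{r-L}
=\frac{\Lambda_r}{\Lambda_L}\,
\frac{[t]_{r-L}[at]_{r+L}}{[q]_{r-L}[aq]_{r+L}}\,\frac{[aq]_{2r}}{[at]_{2r}}.
\]
This proves (\ref{WP}).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thbasic}]
In theorem~\ref{thell} put $\rho=\rho_1$ and $p=\kappa t^2$, and let
$t\to0$. For fixed $z\neq0$,
\begin{gather*}
\theta(z)\to1-z,\qquad\theta(tz)\to1,\qquad\theta(t^2z)\to1-\kappa/z,\\
t\,\theta(z/t)\to-z,\qquad t^2\theta(z/t^2)\to-z(1-\kappa z).
\end{gather*}
Consequently $\mathcal P_n(y)\to P_n(y)$ term by term,
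$\Lambda_L\to\f{1/\rho_1}_L\f{1/\rho_2}_L$, and $[t]_n,[at]_n\to1$.
Equation (\ref{WP}) becomes the second relation in (\ref{pairs}) for the
pair (\ref{main}).
\end{proof}

\section{Proof of theorem~\ref{thGD} and its corollary}\label{secSW}
For bounded $w$ and bounded $\mathrm{Im}\,d$ there is a constant $A$ such
that
\begin{equation}\label{bound}
\bigl|q^{d^2}(wq^{1/2+d},wq^{1/2-d})_\infty\bigr|
\leq A^{1+|d|}\,q^{(\mathrm{Re}\,d)^2/2}.
\end{equation}
Hence (\ref{Z}) converges absolutely, and locally uniformly away from the
zeros of its denominators. In particular it is holomorphic near
$w_1=\cdots=w_N=0$.

\subsection{The case $k=0$}
We first show that for $y\in\Z_{\geq0}$ and $x\in\mathbb C$
\begin{equation}\label{lin}
\frac{Z_0(y,x)}{(q)_y}
=\sum_{s=0}^y\frac{\f{q^x}_s}{(q)_s(q)_{y-s}}\,Z_0(0,x+y-2s).
\end{equation}
By continuity we may suppose that $x\notin\Z$. Theorem~\ref{thbasic} with
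$L=0$, $a=q^{x-y}$, $\rho_1=q^{-y}$, $\rho_2\to\infty$ and $M\geq y$ reads
\begin{equation}\label{spec}
P_M(q^y)=\sum_{r=0}^y\frac{\f{q^y}_r\,(aq^{r+1})_r}{(q)_r}\,P_{M-r}(1),
\qquad\kappa=0.
\end{equation}
Take $b_j=q^{-\nu_j}$ and $w_j=q^{(\nu_j+1)/2}$. Here
$\nu_1,\ldots,\nu_{N-1}$ are large integers with
$\nu_1+\cdots+\nu_j\equiv\epsilon_j\pmod2$, and
$\nu_N=2M+x-y-\nu_1-\cdots-\nu_{N-1}$ has large real part. Writing
$y_j=q^{m_j}$, we have $m_j=m_{j-1}+\nu_j-2n_j$, and the $j$th factor in
(\ref{P}) is
\[
q^{n_j(n_j-\nu_j)}\frac{(q^{\nu_j-n_j+1},q^{m_j+1})_{n_j}}{(q)_{n_j}}
=\frac{q^{-\nu_j^2/4}\,(q^{m_j+1})_\infty}{(q,q^{\nu_j+1})_\infty}\,
G_{w_j}(m_{j-1},m_j).
\]
If $j<N$ and $m_{j-1}\geq0$, the left side vanishes unless $n_j\leq\nu_j$
and $m_j\geq0$. For $m_1,\ldots,m_{N-1}\geq0$ the right side vanishes when
$n_j<0$. The ranges of summation in (\ref{P}) and (\ref{Z}) therefore match,
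and
\[
P_n(q^{m_0})=B\,(q^{m_N+1})_\infty\,Z_0(m_0,m_N),
\]
where $B\neq0$ depends only on the $\nu_j$. This turns (\ref{spec}) into
(\ref{lin}), with $s=y-r$.

Each $\nu_j$ may be increased by $2$ independently, since $M$ does not occur
in (\ref{lin}). So (\ref{lin}) holds when each $w_j$ runs through a sequence
tending to $0$. By the identity theorem it holds for all $w_j$. (This last
step is Ismail's argument~\cite{Ismail}.)

\subsection{General $k$}
Let $\Phi(y,x)=Z_0(y,x)/(q)_y$, with $\Phi=0$ for $y<0$. Let $X$ be the
shift $x\to x+1$, let $Y$ be the shift $y\to y-1$, and put
$\Pi_k(X,Y)=\prod_{i=0}^{k-1}(X-q^iY)$. Since
\[
\f{q^{x+1}}_s-(1-q^s)\f{q^x}_{s-1}=q^s\f{q^x}_s,
\]
induction on $k$ starting from (\ref{lin}) gives
\begin{equation}\label{link}
\Pi_k(X,Y)\Phi(y,x)
=\sum_{s=0}^y\frac{q^{ks}\f{q^x}_s}{(q)_s(q)_{y-s}}\,Z_0(0,x+y+k-2s).
\end{equation}
For $y=M-L-k$, $x=M+L+\ell$ and $s=M-r$, the right side is
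$q^{kM}(aq)_{M+L}$ times the right side of (\ref{GD}). It remains to prove
\begin{equation}\label{goal}
\Pi_k(X,Y)\Phi(y,x)=Z_k(y,x)/(q)_y.
\end{equation}

For $N=1$, insert $G_w(0,x+k)=q^{k^2/4+kx/2}G_{wq^{-k/2}}(0,x)$ into
(\ref{link}) and sum by (\ref{lin}). The result is (\ref{goal}).

For general $N$, $\Phi$ is a matrix product $\Phi_1\cdots\Phi_N$ with inner
indices in $\Z_{\geq0}$. Here $\Phi_j(y,x)=G_{w_j}(y,x)/(q)_y$, restricted
for $j<N$ to $x-y\equiv\epsilon_j-\epsilon_{j-1}\pmod2$, with
$\epsilon_0=0$. A shift of the summation index shows that
$(X\Phi_j)\Phi_{j+1}=\Phi_j(Y\Phi_{j+1})$. Call this operation $X_j$, and
put $X_0=Y$ and $X_N=X$. The $X_j$ commute, and the generating function
$\sum_k\Pi_k(X,Y)z^k/(q)_k=(Yz)_\infty/(Xz)_\infty$ implies
\[
\Pi_k(X_N,X_0)=\sum_{i_1+\cdots+i_N=k}\qb{k}{\vi}_q
\prod_{j=1}^N\Pi_{i_j}(X_j,X_{j-1}).
\]
Let the $j$th factor act on $\Phi_j$. It is homogeneous of degree $i_j$, so
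it changes the parity restriction by $i_j$. Otherwise its effect is given by
the case $N=1$. This proves (\ref{goal}) and theorem~\ref{thGD}. \qed

\subsection{Proof of corollary~\ref{corSW}}
Let $C$ be the Cartan matrix of A$_{N-1}$, let $\ve_j$ be the unit vectors,
and put $\vv=y\ve_1+x\ve_{N-1}-\sum_j(i_j+i_{j+1})\ve_j$. Then (\ref{mn})
reads $2\vn=\vv+\vu-C\vm$. At $w_j=0$, the part of the exponent of $q$ in
(\ref{Z}) that depends on $\vm$ is
$Q(\vm)=\frac14\vm C\vm-\frac12\vv\cdot\vm$. By the $q$-binomial theorem,
\[
\frac{(q^{n+1})_m}{(q)_m}
=\sum_{h=0}^m\frac{(-1)^hq^{hn+h(h+1)/2}}{(q)_h(q)_{m-h}}.
\]
With $h_N=0$, expanding the quadratic form gives
\[
Q(\vm)+\vh\cdot\vn+\tfrac12\sum_jh_j(h_j+1)
=Q(\vm-\vh)+\tfrac12\sum_jh_j(h_{j+1}+u_j+1).
\]
So the variables $\vh$ and $\vm-\vh$ separate, and the modified sum equals
\begin{equation}\label{factor}
\sum_{\vh\in\Z_{\geq0}^{N-1}}\;\prod_{j=1}^{N-1}
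\frac{(-1)^{h_j}q^{h_j(h_{j+1}+u_j+1)/2}}{(q)_{h_j}}\;
Z_k^{\veps+\vh}(y,x).
\end{equation}
Here $Z_k^{\veps+\vh}$ is (\ref{Z}) with all $w_j=0$ and with $\veps$
replaced by $\veps+\vh$ modulo $2$. The double series converges absolutely
because $\mathrm{Re}\,u_j>-1$. The coefficients in (\ref{factor}) do not
depend on $k$, $y$ or $x$, so the first assertion follows from
theorem~\ref{thGD} by linearity.

For the second assertion, the arrays of~\cite{SW} are
\begin{gather*}
\Gamma_{L,k}=\frac{a^kq^{kL}\,S_k(M-L-k,M+L+\ell)}{(q)_{M-L-k}(aq)_{M+L}},
\qquad\Delta_{L,k}=\frac{q^{-kL}S_0(0,2L+\ell)}{(q)_{M-L}},\\
S_k(y,x)=q^{(\xi^2-\ell^2)/4N}\sum_{\vi,\vn}
q^{\vn C^{-1}(\vn-\vu)-\vi C^{-1}(\vi+\xi\ve_1)}\qb{k}{\vi}_{1/q}
\prod_{j=1}^{N-1}\frac{(q^{n_j+1})_{m_j}}{(q)_{m_j}}.
\end{gather*}
Here $\xi=x-y-k=2L+\ell$, $\vi=(i_1,\ldots,i_{N-1})$, and $\vm$ is
determined by (\ref{mn}). The sum is over the integer vectors for which
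\[
\zeta=(\xi-|\lambda|)/N-2\bigl(C^{-1}(\vn+\vi)\bigr)_1
\]
lies in $\sigma+2\Z$. (In $\Delta$ ordinary $q$-binomials are used. These
agree with the factors above, since there $m_j+n_j\geq0$.)

Solving (\ref{mn}) gives $m_1=y+i_1+\sum_ju_j+\zeta$. The conditions on
$\vn$ therefore say that the $m_j$ are integers with
$m_j\equiv y+\epsilon_j+I_j$, where $\veps$ is given by (\ref{eps}). For
$j=N$ this congruence holds automatically, as
$\epsilon_N\equiv\sigma N+|\lambda|\equiv\ell$.

It remains to compare exponents. If $\boldsymbol s$ has entries
$s_j=z_{j+1}-z_j$ and $\bar z$ is the mean of $z_1,\ldots,z_N$, then
\[
\boldsymbol sC^{-1}\boldsymbol s=\sum_jz_j^2-N\bar z^2,\qquad
(C^{-1}\boldsymbol s)_1=\bar z-z_1.
\]
Put $d_j=m_j-m_{j-1}$. Apply these formulas to $\vi$, with $z_j=I_{j-1}$,
and to $2\vn-\vu$, with $z_j=d_j-I_j-I_{j-1}$. Also use
$\qb{k}{\vi}_{1/q}=q^{-\sum_ji_jI_{j-1}}\qb{k}{\vi}_q$. The total exponent
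in $S_k$ becomes
\[
-\frac{\ell^2}{4N}-\frac{\vu C^{-1}\vu}{4}
+\sum_{j=1}^N\Bigl(\frac{d_j^2+i_j^2}{4}-\frac{d_j(I_j+I_{j-1})}{2}\Bigr).
\]
By telescoping,
$\sum_jd_j(I_j+I_{j-1})=2kx-\sum_ji_j(m_{j-1}+m_j)$, and in $\Gamma$ we have
$a^kq^{kL-kx}=q^{-kM}$. So the arrays of~\cite{SW} are those of the
corollary multiplied by $q^{-\ell^2/4N-\vu C^{-1}\vu/4}$. \qed

\section{Applications}\label{secapp}
\subsection{Higher-level Bailey lemmas}
Combining our pairs with lemma~\ref{Bailey} gives the following.

\begin{corollary}\label{corBL}
Let $(\alpha,\beta)$ be a Bailey pair relative to $a=q^\ell$,
$\ell\in\mathbb C$. With the parameters of theorem~\ref{thbasic},
\begin{equation}\label{BL1}
\begin{split}
&\sum_{L=0}^M\f{1/\rho_1}_L\f{1/\rho_2}_L\,P_{M-L}(q^{-L}/\rho_1)\,\alpha_L\\
&\qquad=\sum_{L=0}^M\f{1/\rho_1}_L\f{1/\rho_2}_L\,(aq)_{2L}P_{M-L}(1)\,\beta_L.
\end{split}
\end{equation}
If $\alpha_L$ grows at most exponentially, then also
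\begin{equation}\label{BL2}
\begin{split}
&\frac{1}{(aq)_\infty(q)_\infty^{N-1}}\sum_{L\geq0}\alpha_L
\sum_{d_1+\cdots+d_N=L+\ell/2}\;\prod_{j=1}^N
q^{d_j^2}(w_jq^{1/2+d_j},w_jq^{1/2-d_j})_\infty\\
&\qquad=\sum_{L\geq0}\beta_L\,Z_0(0,2L+\ell),
\end{split}
\end{equation}
where $d_1+\cdots+d_j\in\Z+\epsilon_j/2$ for $j<N$.
\end{corollary}

\begin{proof}
Equation (\ref{BL1}) is immediate. For (\ref{BL2}) use theorem~\ref{thGD}
with $k=0$, write $m_j-m_{j-1}=2d_j$ in $\Gamma_{L,0}$, and let
$M\to\infty$. The bound (\ref{bound}) gives dominated convergence.
\end{proof}

For example, one may insert the Bailey pair~\cite{Andrews84}
\[
\alpha_L=(-a)^Lq^{L(3L-1)/2}\,\frac{(1-aq^{2L})(a)_L}{(1-a)(q)_L},\qquad
\beta_L=\frac1{(q)_L}.
\]
Then (\ref{BL2}) is a level-$N$ Rogers--Selberg identity with free $a$ and
$N$ further parameters. The classical identity is the case $N=1$, $w_1=0$.

\subsection{A non-terminating pair}
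In passing to theorem~\ref{thGD} we sent one parameter to infinity. For
$k=0$ it can be put back. Let $a=q^\ell$ and $\kappa=q^K=aq^M/\rho$, and
define
\begin{gather*}
\tilde G_w(y,x)=\frac{G_w(y,x)}{(\kappa wq^{(1-x-y)/2})_\infty},\qquad
\mu(m)=\frac{\f{\kappa}_m}{(q)_m},\\
\tilde Z^{\veps}(y,x)={\sum_{\vm}}^{(\veps)}
\prod_{j=1}^N\tilde G_{w_j}(m_{j-1},m_j)\prod_{j=1}^{N-1}\mu(m_j).
\end{gather*}
The sum is as in (\ref{Z}) with $k=0$, and its summand tends to that of
$Z_0$ as $\rho\to\infty$. For $w_j=q^{\omega_j}$ let
\[
\chi_j(y,x)=e^{\pi ix}\,
\frac{\vartheta(K+\omega_j-(x+y)/2)}{\vartheta(\omega_j+(x-y)/2)},\qquad
\vartheta(z)=q^{z^2/2}(q^{1/2+z},q^{1/2-z})_\infty.
\]

\begin{theorem}\label{thnon}
The sequences
\[
\gamma_L=\frac{\f{1/\rho}_L\,F(M-L,M+L+\ell)}{(aq/\rho)_L(q)_{M-L}(aq)_{M+L}},
\qquad
\delta_L=\frac{\f{1/\rho}_L\,F(0,2L+\ell)}{(aq/\rho)_M(q)_{M-L}}
\]
form a conjugate Bailey pair relative to $a$ in each of the following cases.
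\begin{enumerate}
\item[(i)] $K\in\Z_{\geq0}$ and $F=\tilde Z^{\veps}$, for any $\veps$.
\item[(ii)] $K$ is generic, $|w_j|>q^{1/2}$ for $1<j<N$, and
$F=\sum_{\veps}\tilde Z^{\veps}\prod_{j=1}^N\chi_j(\epsilon_{j-1},\epsilon_j)$,
where $\epsilon_0=0$ and $\epsilon_N=\ell$.
\end{enumerate}
\end{theorem}

For $N=1$, $w_1=(aq)^{1/2}/\rho_1$ and $\rho=\rho_2$, this is again
(\ref{classical}) up to a constant.

\subsection{Proof of theorem~\ref{thnon}}
In case (i), redefine $\chi_j$ for $j<N$ to be the indicator function of
$x-y\equiv\epsilon_j-\epsilon_{j-1}\pmod2$, and let $\chi_N=1$. In both cases
$\chi_j(y+1,x\pm1)=\chi_j(y,x)$; in case (ii) this is because
$\vartheta(z+1)=-\vartheta(z)$. Put $H_j=\chi_j\tilde G_{w_j}$ and
\[
F_1=H_1,\qquad F_{j+1}(y,x)=\sum_{m\geq0}F_j(y,m)\mu(m)H_{j+1}(m,x).
\]
Then $F=F_N$ whenever $x-y\in\ell+2\Z$. Let
\[
(Df)(x)=(1-q^x)f(x-1)+(1-\kappa q^{-x})f(x+1).
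\]
We show that $D$ acts on $F_N$ in the same way in either variable, and then
deduce the theorem.

\medskip\noindent\emph{One factor.}
Put $S=q^{(x+y)/2}$ and $R=q^{(x-y)/2}$. Up to a factor symmetric in $x$ and
$y$, the function $D_x\tilde G_w$ equals
\[
(1-SR)(1/R-w)(1-\kappa w/S)+\bigl(1-\kappa/(SR)\bigr)(R-w)(1-wS).
\]
Both $R$ and $1/R$ have coefficient $1-\kappa w^2$, so this is symmetric in
$x$ and $y$. Hence $D_xH_j=D_yH_j$.

\medskip\noindent\emph{Several factors.}
From $\mu(m+1)(1-q^{m+1})=\mu(m)(1-\kappa q^{-m})$ we get
\begin{equation}\label{green}
\sum_{m=0}^n\mu(m)\,(g\,Df-f\,Dg)(m)
=\mu(n)(1-\kappa q^{-n})\bigl(f(n+1)g(n)-f(n)g(n+1)\bigr).
\end{equation}
Take $f=F_j(y,\cdot)$ and $g=H_{j+1}(\cdot,x)$. Then $D_xF_N=D_yF_N$ follows
by induction, provided the series converge and the right side of
(\ref{green}) tends to $0$. In case (i) this is clear, as $\mu(n)=0$ for
$n>K$.

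In case (ii) let $v(x)=q^{(x-K)^2/4}$. Then
$\mu(m)v(m)^2=O(q^{m/2})$, and with $w=w_j$
\[
\frac{H_j(y,x)}{v(y)v(x)}=e^{\pi ix}q^{\omega_j(K-x)}\,
\frac{(q^{(1+x+y)/2}/(\kappa w),\,wq^{(1+y-x)/2})_\infty}
{(wq^{(1+x+y)/2},\,q^{(1+y-x)/2}/w)_\infty}.
\]
This quotient has a limit as $y\to\infty$. For integers $x,y\geq0$ it is
symmetric, because $\chi_j$ is, and so it is $O(|w_j|^{-\min(x,y)})$. By
induction on $j$ and dominated convergence, all series converge absolutely
and $F_j(y,m)/v(m)$ has a limit as $m\to\infty$ for $j<N$. Thus $f/v$ and
$g/v$ have limits. Since $\mu(n)(1-\kappa q^{-n})v(n)v(n+1)$ is bounded, the
right side of (\ref{green}) tends to $0$.

\medskip\noindent\emph{The conjugate pair.}
The operators
\[
(D^{(n)}f)(x)=\sum_{s=0}^n\frac{(q)_n}{(q)_s(q)_{n-s}}\,
\f{q^x}_s\f{\kappa q^{-x}}_{n-s}\,f(x+n-2s)
\]
satisfy $DD^{(n)}=D^{(n+1)}+(1-q^n)(1-\kappa q^{1-n})D^{(n-1)}$. Indeed, put
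$A=q^s$, $B=q^{n+1-s}$, $\xi=q^{1+x}/A$ and $\eta=\kappa q^{1-x}/B$. After
cancelling a common factor, the coefficients of $f(x+n+1-2s)$ are the two
sides of
\begin{multline*}
(1-A)(1-\xi)(1-B\eta)+(1-B)(1-A\xi)(1-\eta)\\
=(1-AB)(1-\xi)(1-\eta)+(1-A)(1-B)(1-\xi\eta).
\end{multline*}
So $D^{(n)}$ is a polynomial in $D$, and $D^{(n)}_xF_N=D^{(n)}_yF_N$. At
$y=0$ this reads
\[
D^{(n)}_xF_N(0,x)=\f{\kappa}_n\,F_N(n,x).
\]
Now take $n=M-L$, $x=M+L+\ell$ and $s=M-r$. Then
\[
\f{\kappa}_n=\frac{(aq/\rho)_M}{(aq/\rho)_L},\qquad
\f{q^x}_s=\frac{(aq)_{M+L}}{(aq)_{r+L}},\qquad
\f{\kappa q^{-x}}_{n-s}=\frac{\f{1/\rho}_r}{\f{1/\rho}_L},
\]
and we arrive at the second relation in (\ref{pairs}). \qed

\section{Conclusion}
The problem taken up in~\cite{SW} was to generalize the pair
(\ref{classical}), and it was solved there for one specialization.
Theorems~\ref{thbasic} and~\ref{thnon} solve it with $a$, $\rho_1$ and
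$\rho_2$ all free. The proofs also explain the level. Conjugate Bailey pairs
correspond to operators commuting with a fixed three-term operator, so they
can be multiplied. By (\ref{factor}), each conjugate pair of~\cite{SW} is a
finite linear combination of products of $N$ pairs of level one.

Two points remain open. First, the case $N=1$ of theorem~\ref{thell} is the
conjugate pair behind the elliptic WP-Bailey lemma only under the relation
$\rho_1\rho_2=at^2$. This relation disappears in the limit that gives
theorem~\ref{thbasic}, but we have not been able to remove it at the
well-poised level. Second, we have no analogue of the multinomial sum
(\ref{Z}) with $k>0$ for the pairs of theorem~\ref{thnon}.

\end{document}
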